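\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}_{24}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{Mathieu twining genera for K3:\\ existence of all twisted sectors, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalised Mathieu Moonshine conjecture is proved: at every level of every twisted sector, the
twisted twining genera of K3 define a true projective representation of the corresponding
centraliser in $\M$. The proof deduces this from the published verification of the lowest levels, and
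gives the multiplicities up to an explicit error. It is also shown that modularity with any anomaly in
$H^3(\M,U(1))$, positivity and invariance of the vacuum allow only one non-trivial action of $\M$ on
the massive spectrum of the elliptic genus.
\end{abstract}

\section{Introduction and summary}

In 2010 Eguchi, Ooguri and Tachikawa \cite{EOT} found dimensions of representations of the Mathieu
group $\M$ among the ${\cal N}=4$ multiplicities of the elliptic genus of K3. Gaberdiel, Hohenegger and
Volpato \cite{GHV1}, and independently Cheng \cite{Cheng}, tested this by guessing the first few
representations and showing that, for many $g\in\M$, the resulting traces extend to a modular
twining genus $\phi_g$. The list of twining genera was completed in \cite{GHV2,EH}. Gannon
\cite{Gannon} then proved that it defines true representations at all massive levels, and the
analogous statement for Umbral Moonshine was proved in \cite{DGO}.

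The orbifold argument behind \cite{GHV1} predicts more than this. A modular transformation takes
$\phi_g$ to a trace over a $g$-twisted sector, and this sector should carry a projective action of
the centraliser $C(g)$. Gaberdiel, Persson, Ronellenfitsch and Volpato \cite{GPRV} determined all the
twisted twining genera $\phi_{g,h}$, and verified the prediction for the first 500 levels of each
sector. Its validity at all levels is the \emph{generalised Mathieu Moonshine conjecture}
\cite{GPRV,PV}, the first case of the generalised umbral conjecture of \cite{CLW}. It was suggested in
\cite{Gannon,GPRV} that Gannon's methods should apply, but to our knowledge no proof has appeared.

A second question goes back to the guesses with which \cite{GHV1} starts: could a different choice of
low-lying representations have been equally successful? Persson and Volpato
\cite[section 2.3]{PV} record uniqueness as believed but unproved.
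\smallskip

We address both questions. Theorem~\ref{thA} establishes the generalised Mathieu Moonshine conjecture.
It also shows that an irreducible projective character $\chi$ of $C(g)$ appears at an allowed level
$r\geq 5$ with a multiplicity $m_{g,r}(\chi)$ that obeys
\begin{equation}\label{asym}
\Bigl|\,m_{g,r}(\chi)-\frac{8\,\chi(e)}{|C(g)|\,s}\cosh\frac{\pi s}{2}\,\Bigr|
\leq 4\sqrt{s}\;e^{\pi s/4}\ ,\qquad s=\sqrt{8r-1}\ .
\end{equation}
The constant is the same for all sectors. Theorem~\ref{thB} shows that the known twining genera are
the only non-trivial solution for which the massive representations are true, the vacuum is invariant,
and the multipliers come from $H^3(\M,U(1))$. In particular, the representations ${\bf 23}+{\bf 1}$,
${\bf 45}+\overline{\bf 45},\ldots$ that are assumed in \cite{GHV1}, as well as the anomaly class,
can be derived.

Our proof of integrality combines Brauer's characterisation of characters with Sturm's theorem,
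a strategy due to Thompson \cite{Thompson} and Gannon \cite{Gannon}. What is new here is the choice of
a modular group for each twisted sector that is large enough to bring the Sturm bound within the verified
range. For positivity we do not need the Rademacher sums and Kloosterman estimates of
\cite{CD,Gannon}. We use positivity of the \emph{low} levels, together with modularity, to bound all
twisted twining genera at once; this is similar in spirit to the argument of Hartman, Keller and Stoica
\cite{HKS}. The circle method with a single major arc, as in \cite{Wright}, then controls the high
levels. Theorem~\ref{thA} relies on the published computation of \cite{GPRV}, which we have not repeated.
No further machine computation is involved.
\medskip

Section~2 fixes notation and states the results that we quote. The twisted sectors are treated in
section~3, and uniqueness in section~4. Section~5 lists what remains open. Explicit formulae are
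collected in an appendix.

\section{Twisted twining genera and their modular properties}

For $g\in\M$, regarded as a permutation of 24 points, let $N=N_g$ be its order, $\ell=\ell_g$ the
length of its shortest cycle, and $w_g$ its number of fixed points. The twining genera are
\begin{equation}
\phi_g=\frac{w_g}{12}\,\phi_{0,1}+f_g\,\phi_{-2,1}\ ,\qquad
\phi_{-2,1}=-\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^6}\ ,
\end{equation}
where $\phi_e=2\phi_{0,1}$ is the elliptic genus of K3 (twice the normalisation of \cite{GHV1}). The
$f_g$ are listed in appendix~\ref{a:forms}. They are holomorphic modular forms of weight two for
$\Gamma_0(N)$ with multiplier
\begin{equation}\label{mult}
\psi_g\sm abcd=e^{2\pi i\,cd/(N\ell)}\ ,
\end{equation}
and are thus invariant under $\Gamma_0(N\ell)$. We write $\iota(M)=M\prod_{p|M}(1+1/p)$ for the index
of $\Gamma_0(M)$ in $SL(2,\Z)$.

Any function $\phi=\frac{w}{12}\phi_{0,1}+f\phi_{-2,1}$ has the ${\cal N}=4$ decomposition
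\begin{equation}\label{dec}
\phi=w\,{\rm ch}_{\frac14,0}+H\,\frac{\vartheta_1^2}{\eta^3}\ ,\qquad \eta^3H=2w\,\G-f\ .
\end{equation}
Here ${\rm ch}_{\frac14,0}$ is the short character of Witten index one, and \cite[eq.~(7.16)]{DMZ}
\begin{equation}\label{Gdef}
\G=-\frac{E_2}{24}+\sum_{\substack{j>k>0\\ j-k\ {\rm odd}}}(-1)^j\,k\,q^{jk/2}
=-\frac1{24}+2q+4q^2+3q^3+8q^4+\cdots\ .
\end{equation}
The function $H$ is mock modular \cite{Zwegers,DMZ}. More precisely, put $y=\im\tau$ and
\begin{equation}\label{Rdef}
R(\tau)=\sum_{k\geq0}(-1)^k\,{\rm erfc}\bigl((k+\tfrac12)\sqrt{2\pi y}\bigr)\,q^{-(2k+1)^2/8}\ ,
\qquad \Hh=H+wR\ .
\end{equation}
Then $2\G+\eta^3R$ transforms with weight two under $SL(2,\Z)$.

\subsection{The twisted sectors}

The genera $\phi_{g,h}$ of \cite{GPRV} are labelled by commuting pairs, and their phases are governed by a
3-cocycle $\alpha$ whose class generates $H^3(\M,U(1))\cong\Z_{12}$. We take $\alpha$ to be normalised,
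with values in the roots of unity; changing it by a coboundary only rescales the $\phi_{g,h}$.
It defines the 2-cocycle
\begin{equation}\label{cg}
c_g(h,k)=\frac{\alpha(g,h,k)\,\alpha(h,k,g)}{\alpha(h,g,k)}\ ,\qquad h,k\in C(g)\ .
\end{equation}
Projective representations of $C(g)$ and its subgroups will always refer to this cocycle. Let $w_{g,h}$,
$f_{g,h}$, $H_{g,h}$ and $\Hh_{g,h}$ be associated to $\phi_{g,h}$ as above. For a suitable rational
$\lambda_g$ we have
\begin{equation}
H_{g,h}(\tau)=\sum_{r\in\lambda_g+\Z/N,\ r\geq0}A_{g,r}(h)\,q^{r-1/8}\ .
\end{equation}
We use the following results of \cite{GPRV}, which are summarised in \cite[section 3]{GPV}.
\begin{itemize}
\item[(I)] For $\gamma=\sm abcd\in SL(2,\Z)$, the function $\phi_{g,h}|\gamma$ equals
$\phi_{g^ah^c,g^bh^d}$ up to a phase. In particular, $\phi_{g,h}|T=c_g(g,h)\,\phi_{g,gh}$ and
$\phi_{e,g}|S=\phi_{g,e}$.
\item[(II)] Conjugating $(g,h)$ changes $\phi_{g,h}$ by a phase. For $k\in C(g)$ the rule is that of a
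projective character, $c_g(k,k^{-1}hk)\,\phi_{g,h}=c_g(h,k)\,\phi_{g,k^{-1}hk}$.
\item[(III)] We have $\phi_{e,h}=\phi_h$. If $\langle g,h\rangle$ is not cyclic, then $w_{g,h}=0$ and
$f_{g,h}$ is a constant multiple of an $SL(2,\Z)$ image of $\eta(\tau)^2\eta(2\tau)^2$. The constant
vanishes unless $\langle g,h\rangle$ contains an element of order four.
\item[(IV)] For $g\neq e$, the function $h\mapsto w_{g,h}$ is an integer combination of projective
characters of $C(g)$, and $A_{g,r}$ is the character of a true (possibly zero) projective representation
for the first 500 levels.
\end{itemize}
We shall need (IV) only for $r\leq 432/N$. From \cite[Theorem A]{Gannon} we take the fact that
$A_n\equiv A_{e,n}$ is a true character of $\M$ for $n\geq1$. Finally,
\begin{equation}\label{nopolar}
A_{g,r}=0\qquad\text{if } g\neq e \text{ and } r<\tfrac18\ .
\end{equation}
This is the growth property underlying \cite{CD}; it is checked directly in appendix~\ref{a:polar}.

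The $w_{g,h}$ and $f_{g,h}$ obey (I) and (II) with weights zero and two, respectively. Hence
$|w_{g,h}|\leq8$ unless $g=h=e$, and
\begin{equation}\label{Htrans}
|\Hh_{g,h}(\gamma\tau)|=|c\tau+d|^{1/2}\,|\Hh_{g^ah^c,g^bh^d}(\tau)|\ ,\qquad
\Hh_{g,e}(\tau)=-(-i\tau)^{-1/2}\,\Hh_{e,g}(-1/\tau)\ .
\end{equation}

By (II), $A_{g,r}$ defines a class function on the finite central extension $\widehat C(g)$ determined by
$c_g$. It can therefore be expanded in irreducible projective characters,
\begin{equation}
A_{g,r}=\sum_\chi m_{g,r}(\chi)\,\chi\ ,\qquad
m_{g,r}(\chi)=\frac1{|C(g)|}\sum_{h\in C(g)}\overline{\chi(h)}\,A_{g,r}(h)\ .
\end{equation}
Since $c_g(g,h)=c_g(h,g)$, the lift $\hat g$ of $g$ is central in $\widehat C(g)$. It acts in the
representation $\chi$ as a scalar $e^{2\pi ir_\chi}$. The $T$-transformation in (I) says that
\begin{equation}\label{central}
A_{g,r}(\hat g\hat h)=e^{2\pi ir}A_{g,r}(\hat h)\ ,
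\end{equation}
so that $m_{g,r}(\chi)=0$ unless $r\equiv r_\chi$ mod $1$. We call these levels \emph{allowed} for
$\chi$. Likewise, $\chi$ can appear in $h\mapsto w_{g,h}$ only if $r_\chi\in\Z$.

\section{Mathieu symmetry in the twisted sectors}

\begin{theorem}\label{thA}
For every $g\neq e$ and every level $r$, the function $A_{g,r}$ is the character of a true projective
representation of $C(g)$, with cocycle $c_g$, in which $g$ acts as $e^{2\pi ir}$. At each allowed level
$r\geq5$ the multiplicities satisfy \eqref{asym}. Every irreducible projective representation
occurs at all of its allowed levels $r\geq46$.
\end{theorem}

We first show that the $m_{g,r}(\chi)$ are integers, and then that they are not negative.

\subsection{Integrality of the multiplicities}

Fix $g\neq e$. By Brauer's theorem \cite[section 11.1]{Serre}, applied to $\widehat C(g)$, it suffices to
show that $A_{g,r}$ restricts to a virtual projective character on every nilpotent subgroup
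$Q\subset C(g)$. Write $Q=Q'\times Z$, where $Z$ is the product of those Sylow subgroups of $Q$ that lie
in $\langle g\rangle$. The preimage of $Z$ is central, and by \eqref{central} $A_{g,r}$ transforms under
it by a linear character. Every irreducible projective character of $Q'$ extends uniquely to $Q$ with this
behaviour, so we may replace $Q$ by $Q'$. We can thus assume that
\begin{equation}\label{red}
\text{no non-trivial Sylow subgroup of $Q$ is contained in $\langle g\rangle$.}
\end{equation}

If $N=12$, then $C(g)=\langle g\rangle$ and $Q$ is trivial. In this case $H_{g,e}=-(f_g|S)/\eta^3$ is a
constant times an eta quotient, so all its coefficients are integer multiples of the leading one. This
sits at $r=\frac18$ for 12A and at $r=\frac{23}{144}$ for 12B, and is an integer by (IV).

Now let $N\neq12$. The group $L=\langle g,Q\rangle$ is nilpotent, so elements of $L$ of coprime orders
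commute. The element orders and power maps of $\M$ then leave the possibilities of table~\ref{t:M}.
In each row we have chosen a multiple $M$ of $3$ such that $N_x\ell_x$ divides $M$ for all $x\in L$.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
primes dividing $|L|$ & possible non-trivial classes in $L$ & $M$ & $\iota(M)/6$ & largest $N\neq12$\\ \hline
subset of $\{2,3\}$ & those of order dividing $24$ & 144 & 48 & 8\\
$\{5\},\{2,5\},\{3,5\}$ & 2B, 3A, 5A, 10A, 15AB & 60 & 24 & 15\\
$\{7\},\{2,7\}$ & 2A, 7AB, 14AB & 42 & 16 & 14\\
$\{3,7\}$ & 3B, 7AB, 21AB & 63 & 16 & 21\\
$\{11\}$ & 11A & 33 & 8 & 11\\
$\{23\}$ & 23AB & 69 & 16 & 23
\end{tabular}
\caption{The level $M$ associated to $L=\langle g,Q\rangle$.}\label{t:M}
\end{table}

Put $(M_0,\kappa)=(9,3)$ if $g$ is in 3B, $(16,2)$ if $g$ is in 4C, and $(1,1)$ otherwise. Then $M_0$
divides $M$, and $\kappa$ is the number of squares in $(\Z/M_0)^\times$. Define
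\begin{equation}
\Gamma=\bigl\{\sm abcd\in SL(2,\Z):\ b\equiv c\equiv0 \bmod M\ ,\ \ a^2\equiv1\bmod M_0\bigr\}\ .
\end{equation}

\begin{lemma}\label{l:inv}
For every $h\in Q$, the form $f_{g,h}$ is invariant under $\Gamma$.
\end{lemma}

\begin{proof}
Suppose first that $\langle g,h\rangle$ is not cyclic and $f_{g,h}\neq0$. Then $L$ contains an element of
order four, so $M=144$. Since $\eta(4\tau)^2\eta(8\tau)^2$ is a cusp form for $\Gamma_0(32)$, the form
$\eta(\tau)^2\eta(2\tau)^2$ is invariant under all matrices with $b\equiv c\equiv0$ mod $8$. These are
precisely the matrices that are scalar mod $8$. They form a normal subgroup of $SL(2,\Z)$ containing
$\Gamma$, and the claim follows from (III).

Otherwise $g=x^u$ and $h=x^v$, where $x\in L$ generates $\langle g,h\rangle$ and $u,v$ can be chosen
coprime. By (I), $f_{g,h}$ is proportional to $f_x|\delta$, where $\delta\in SL(2,\Z)$ has bottom row
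$(u,v)$. For $\gamma\in\Gamma$ the lower left entry of $\delta\gamma\delta^{-1}$ is congruent to
$uv(a-d)\equiv uvd\,(a^2-1)$ mod $M$. By \eqref{mult} it is therefore enough to show that
\begin{equation}\label{div}
N_x\ell_x\ \big|\ uv\,(a^2-1)\ .
\end{equation}
Let $p$ be a prime dividing $N_x$. As $p$ does not divide $a$, the $p$-part of $24$ divides $a^2-1$. The
$p$-part of $N_x\ell_x$ is at most $16$ for $p=2$, at most $9$ for $p=3$, and equal to $p$ otherwise. Thus
\eqref{div} holds at $p$ whenever $p$ divides $uv$.

If $p$ does not divide $uv$, it divides the orders of both $g$ and $h$. By \eqref{red}, $p^2$ then divides
$|C(g)|$, so $p$ is $2$ or $3$. Only two cases are not covered by the $p$-part of $24$. In the first,
$p=2$ and $x$ is in 4C or 12B. Since $u$ is odd and $N\neq12$, $g$ is in 4C, and $16$ divides $a^2-1$ by
the choice of $M_0$. In the second, $p=3$ and $x$ is in 3B, 6B, 12B or 21AB. Then $g$ is also in one of these
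classes. As $9$ divides $|C(g)|$, it is in 3B, and $9$ divides $a^2-1$.
\end{proof}

\begin{lemma}\label{l:sturm}
Let $F=\sum_ra_rq^r$ be a holomorphic modular form of weight two for $\Gamma$. If $a_r\in\Z$ for all
$r\leq B=\kappa\,\iota(M)/6$, then $a_r\in\Z$ for all $r$.
\end{lemma}

\begin{proof}
The form $F(M\tau)$ is modular for $\Gamma'=\{\gamma\in\Gamma_0(M^2):a^2\equiv1\bmod M_0\}$, which
contains $\Gamma_1(M^2)$ and has index $\kappa M\iota(M)=6MB$. The space $M_2(\Gamma')$ has a basis with
integer coefficients \cite[section 12.3]{DI}, and by the valence formula its elements are determined by
their coefficients up to $q^{MB}$. Hence the $a_r$ are rational and have a least common denominator $D$.
If a prime $p$ divided $D$, the coefficients of $DF(M\tau)$ up to $q^{MB}$ would vanish mod $p$. By
Sturm's theorem \cite{Sturm} all of them would, contradicting the minimality of $D$.
\end{proof}

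Now let $\xi$ be an irreducible projective character of $Q$. Denote by $w_\xi$, $f_\xi$ and $H_\xi$ the
averages over $h\in Q$ of $w_{g,h}$, $f_{g,h}$ and $H_{g,h}$, weighted by $\overline{\xi(h)}$. We have to
show that $H_\xi$ has integer coefficients. To absorb the constant term of $\G$ we use the Eisenstein
series $\Lambda_3\in1+12q\Z[[q]]$ of \eqref{Lambda}. By \eqref{dec},
\begin{equation}\label{Fxi}
F\equiv f_\xi+\frac{w_\xi}{12}\Lambda_3=w_\xi\Bigl(2\G+\frac{\Lambda_3}{12}\Bigr)-\eta^3H_\xi\ .
\end{equation}
The bracket lies in $\Z[[q]]$, the number $w_\xi$ is an integer by (IV), and $q^{-1/8}\eta^3$ is a unit of
$\Z[[q]]$. So $F$ is integral up to a given level if and only if $q^{1/8}H_\xi$ is. Moreover, $F$ is modular for
$\Gamma$, by lemma~\ref{l:inv} and because $3$ divides $M$.

For $\kappa=1$, table~\ref{t:M} gives $NB\leq384$. For 4C we have $NB=384$, and for 3B we have
$NB\leq432$. All levels $r\leq B$ are therefore covered by (IV). Lemma~\ref{l:sturm} shows that $F$, and
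hence $H_\xi$, has integer coefficients. This proves that all $m_{g,r}(\chi)$ are integers.

\subsection{A uniform bound}

Put $y_0=\sqrt3/2$. Every $SL(2,\Z)$ orbit in the upper half-plane meets the region $y\geq y_0$.

\begin{lemma}\label{l:bound}
For all commuting pairs and all $\tau$ with $y\geq y_0$ we have
$|\Hh_{g,h}(\tau)+2\delta_{g,e}\,q^{-1/8}|\leq13$.
\end{lemma}

\begin{proof}
Inserting ${\rm erfc}(t)\leq e^{-t^2}/(t\sqrt\pi)$ into \eqref{Rdef} gives $|R|<0.246+0.001<\frac14$ for
$y\geq y_0$.

Consider first the untwisted sector, where $A_0=-2$ and $|A_n(h)|\leq A_n(e)$ for $n\geq1$. In
\eqref{Gdef} we have $k(k+1)\leq jk$, so the $q^n$ coefficient of $48\,\G$ is bounded by
$48(\sigma_1(n)+n)\leq96n^2$. With $q_0=e^{-2\pi y_0}<0.00434$ this gives
\[
\sum_{n\geq1}A_n(e)\,q_0^{n-1/8}\leq q_0^{-1/8}\prod_{n\geq1}(1-q_0^n)^{-3}\sum_{n\geq1}96n^2q_0^n
<2\cdot1.02\cdot0.43<1\ .
\]
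Hence, for $y\geq y_0$,
\begin{equation}\label{untw}
|\Hh_{e,h}+2q^{-1/8}|\leq1+\tfrac14w_h\leq7\ .
\end{equation}

Now let $K$ be the supremum of $|\Hh_{g,h}(\tau)|$ over all pairs with $g\neq e$ and all $y\geq y_0$. It is
finite by \eqref{nopolar}. We split $H_{g,h}$ into a light part, with $r\leq18$, and a heavy part.

A point with $y=\frac12$ is mapped to a height between $y_0$ and $2$ by some $\gamma$ with
$|c\tau+d|\geq\frac12$. Since $2e^{\pi/2}+7<17$, equations \eqref{Htrans} and \eqref{untw} show that
$|\Hh_{g,h}|\leq\sqrt2\,(K+17)$ on the line $y=\frac12$. As $R$ contains only negative frequencies,
$A_{g,r}(h)$ is a Fourier coefficient of $\Hh_{g,h}$ for $r>\frac18$, and so
$|A_{g,r}(h)|\leq\sqrt2\,(K+17)\,e^{\pi(r-1/8)}$. There are at most $23$ levels per unit interval. For
$y\geq y_0$ the heavy part is therefore bounded by
\[
\sqrt2\,(K+17)\cdot23\sum_{j\geq18}e^{-\pi(\sqrt3-1)(j-1/8)}<10^{-15}(K+17)\equiv\epsilon\ .
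\]

Since $18<432/23$, the light levels are covered by (IV), and $|A_{g,r}(h)|\leq A_{g,r}(e)$ for them. In
view of \eqref{nopolar}, the light part of $H_{g,h}(\tau)$ is thus bounded by the light part of
$H_{g,e}(iy_0)$. The latter is at most $|\Hh_{g,e}(iy_0)|+2+\epsilon$, where the $2$ bounds $w_{g,e}R$.
The $S$-transformation takes us back to the untwisted sector:
\[
|\Hh_{g,e}(iy_0)|=y_0^{-1/2}\,|\Hh_{e,g}(i/y_0)|\leq y_0^{-1/2}\bigl(2e^{\pi/(4y_0)}+3\bigr)<8.6\ .
\]
Adding the heavy part and $w_{g,h}R$, we obtain $K\leq12.6+2\cdot10^{-15}(K+17)$, and hence $K\leq13$.
\end{proof}

\subsection{Positivity of the multiplicities}

Fix $\chi$ and an allowed level $r\geq5$, and put $\nu=r-\frac18=s^2/8$, so that $s>6$. Let $I$ be the
segment $|{\rm Re}\,\tau|\leq\frac12$ at height $y=1/(2s)$. All frequencies of
$\sum_h\overline{\chi(h)}\,\Hh_{g,h}$ lie in $\nu+\Z$, and those coming from $R$ are negative. Therefore
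\begin{equation}\label{int}
m_{g,r}(\chi)=\frac1{|C(g)|}\sum_{h\in C(g)}\overline{\chi(h)}\int_I\Hh_{g,h}(\tau)\,e^{-2\pi i\nu\tau}\,d\tau\ .
\end{equation}
By \eqref{Htrans}, the polar term of $\Hh_{e,g}$ contributes $P(\tau)=2(-i\tau)^{-1/2}e^{\pi i/(4\tau)}$ to
$\Hh_{g,e}$. We claim that on $I$
\begin{equation}\label{arc}
|\Hh_{g,h}(\tau)-\delta_{h,e}P(\tau)|\leq\sqrt s\,\bigl(2e^{\pi s/8}+17\bigr)\ .
\end{equation}

Suppose first that $\im(-1/\tau)\geq y_0$. The $S$-image of $(g,h)$ is untwisted only for $h=e$. So
lemma~\ref{l:bound} bounds the left-hand side by $13|\tau|^{-1/2}\leq13\sqrt{2s}$, which is sufficient.

Suppose instead that $\im(-1/\tau)<y_0$. Then $|\tau|^2>y/y_0>4y^2$, and
$|P(\tau)|\leq2\sqrt s\,e^{\pi y_0/4}<4\sqrt s$. Choose $\gamma$ with $\im\gamma\tau\geq y_0$ and $c\geq0$.
Neither $c=0$ nor $(c,d)=(1,0)$ is possible. Nor is $c=1$ with $d\neq0$, for then $|\tau+d|\geq\frac12$ and
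$\im\gamma\tau\leq4y<y_0$. So $c\geq2$, which gives $|c\tau+d|\geq1/s$ and $\im\gamma\tau\leq s/2$. By
\eqref{Htrans} and lemma~\ref{l:bound}, $|\Hh_{g,h}(\tau)|\leq\sqrt s\,(2e^{\pi s/8}+13)$. This proves
\eqref{arc}.

To integrate $P$, we extend $I$ by the two vertical half-lines running from its endpoints down to
$\pm\frac12-i\infty$. On these $|P|\leq2\sqrt2\,e^{\pi y}$, so together they contribute at most
$4\sqrt2\,e^{\pi y}e^{\pi s/8}/(2\pi\nu)<e^{\pi s/8}$. In the variable $t=-2\pi i\nu\tau$ the extended path is a
Hankel contour. Expanding $e^{\pi i/(4\tau)}$ and integrating term by term, we find
\begin{equation}
\int P(\tau)\,e^{-2\pi i\nu\tau}d\tau
=2\sqrt{\frac{2\pi}{\nu}}\,\sum_{k\geq0}\frac{(\pi^2\nu/2)^k}{k!\,\Gamma(k+\frac12)}
=\frac8s\cosh\frac{\pi s}2\ .
\end{equation}
On $I$ we have $|e^{-2\pi i\nu\tau}|=e^{\pi s/8}$, and the average of $|\chi(h)|$ is at most one by the
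Cauchy--Schwarz inequality. The total error in \eqref{int} is thus at most
$\sqrt s\,e^{\pi s/8}(2e^{\pi s/8}+18)$. Since $e^{\pi s/8}>9$, this proves \eqref{asym}.

It follows from \eqref{asym} that $m_{g,r}(\chi)>0$ as soon as
\begin{equation}\label{crit}
s^{-3/2}e^{\pi s/4}>|C(g)|\ .
\end{equation}
The left-hand side is increasing for $s>2$. It exceeds $290$ at $s=12$ and $36000$ at $s=19$. For $r\geq46$ we
have $s>19$, and \eqref{crit} holds because $|C(g)|\leq21504$.

It remains to see that every level is accounted for. Those with $r\leq432/N$ are covered by (IV). If
$N\leq4$, all other levels have $r>46$. If $N\geq5$, they have $r>432/23$ and hence $s>12$, while
$|C(g)|\leq60$. This completes the proof of theorem~\ref{thA}. \qed

\section{Uniqueness of the twining genera}

We now return to the untwisted sector. Uniqueness cannot hold if virtual representations are admitted
at the massive levels. For example, adding an integer multiple of $11\,\eta(\tau)^2\eta(11\tau)^2$ to
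$f_{\rm 11A}$ changes each $A_n$ by an integer multiple of $\sum_\chi\chi({\rm 11A})\,\chi$. We therefore
require true representations. We also require $A_0=-2$ to be trivial, which expresses the invariance of the
vacuum. The anomaly is left free: the class $k[\alpha]\in H^3(\M,U(1))$ corresponds to the multipliers
$\psi_g^k$ \cite{GPRV}.

\begin{theorem}\label{thB}
Let $w'$ be a virtual character of $\M$, let $A'_n$ $(n\geq1)$ be true characters, and let $k\in\Z$. Suppose
that for every $g\in\M$
\[
\phi'_g=w'(g)\,{\rm ch}_{\frac14,0}+q^{-1/8}\Bigl(-2+\sum_{n\geq1}A'_n(g)\,q^n\Bigr)\frac{\vartheta_1^2}{\eta^3}
\]
is a weak Jacobi form of weight zero and index one for $\Gamma_0(N_g)$ with multiplier $\psi_g^k$, and that
$\phi'_e$ is the elliptic genus of K3. Then either $\M$ acts trivially at all massive levels, or
$k\equiv1$ {\rm mod} $12$ and $\phi'_g=\phi_g$ for all $g$.
\end{theorem}

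By the structure theorem for weak Jacobi forms \cite{EZ}, $\phi'_g=\frac{w'(g)}{12}\phi_{0,1}+f'_g\phi_{-2,1}$,
where $f'_g$ is holomorphic of weight two with multiplier $\psi_g^k$. Furthermore, $w'(g)=0$ if this multiplier
is non-trivial. We shall compare $\phi'_g$ with the known solution, for which
\begin{equation}
A_1={\bf 45}+\overline{\bf 45}\ ,\quad A_2={\bf 231}+\overline{\bf 231}\ ,\quad
A_3={\bf 770}+\overline{\bf 770}\ ,\quad A_4=2\cdot{\bf 2277}\ .
\end{equation}
All character values used below can be found in \cite[table 1]{GHV1}.

\subsection{The first massive level}

Let $g$ have prime order $p\leq7$, and suppose that $\psi_g^k$ is trivial. Then $f'_g$ is a multiple of
$\Lambda_p=1+\frac{24}{p-1}q+\cdots$. On the other hand, \eqref{dec} gives
$f'_g=2-\frac{1}{12}w'(g)+(4w'(g)-6-A'_1(g))\,q+\cdots$. It follows that
\begin{equation}\label{prime}
24-w'(g)=\frac{p-1}{4p-2}\,\bigl(90-A'_1(g)\bigr)\ .
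\end{equation}
Thus $A_1'(g)$ determines $\phi'_g$, and the right-hand side must be an algebraic integer.

Being of dimension $90$, $A'_1=a\cdot{\bf 1}+b\cdot{\bf 23}+c_1\cdot{\bf 45}+c_2\cdot\overline{\bf 45}$ with
$b\leq3$ and $c_1+c_2\leq2$. For 5A, \eqref{prime} equals $\frac{40}9b+10(c_1+c_2)$, so $b=0$. For 7A it then
equals
\[
\tfrac3{13}\bigl(45c_1+46c_2-(c_1-c_2)\,\omega\bigr)\ ,\qquad \omega=\tfrac12(-1+i\sqrt7)\ .
\]
The integers of $\mathbb{Q}(\omega)$ are $\Z+\Z\omega$, so $c_1=c_2$.

If $c_1=c_2=0$, then $\phi'_{\rm 5A}=\phi'_e$. The class 5A then lies in the kernel of every $A'_n$, and since
$\M$ is simple the action is trivial. From now on let $c_1=c_2=1$. Then $A'_1=A_1$, and $\phi'_g=\phi_g$ for the
classes 2A, 3A, 5A and 7AB. For 2B and 3B, \eqref{prime} would equal $\frac{40}3$ and $\frac{84}5$, so their
multipliers are non-trivial. Hence $k$ is coprime to $6$, and $w'(g)=0=w_g$ whenever $\ell_g>1$.

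\subsection{The next three levels}

We alternate between two arguments. The first uses the following minima over the irreducible
characters of $\M$:
\begin{equation}\label{minima}
\begin{array}{lcl}
\text{ratio}&\text{minimum}&\text{attained only for}\\ \hline
\chi({\rm 3A})/\chi(e)&-1/77&{\bf 231},\ \overline{\bf 231}\rule{0pt}{13pt}\\
\bigl(\chi({\rm 2A})+2\chi({\rm 3B})\bigr)/\chi(e)&-2/55&{\bf 770},\ \overline{\bf 770}\\
\bigl(\chi({\rm 5A})+\chi({\rm 4C})\bigr)/\chi(e)&-2/759&{\bf 2277}
\end{array}
\end{equation}
A true character that attains one of these minima can only have the constituents shown.

For the second, let $\ell_g>1$ and suppose that $A'_n(g)=A_n(g)$ for $n\leq m$. Then $f'_g-f_g=O(q^{m+1})$.
The Wronskian $f_g\,\partial_\tau f'_g-f'_g\,\partial_\tau f_g$ is a holomorphic form of weight six for $\Gamma_0(N)$,
with a multiplier, and is also $O(q^{m+1})$. If $m+1>\iota(N)/2$ it vanishes by the valence formula, and
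so $f'_g=f_g$. It is enough to take $m=2$ for 3B, and $m=3$ for 4C.

Since $\phi'_{\rm 3A}=\phi_{\rm 3A}$, the first line of \eqref{minima} shows that $A'_2$ consists of two
$231$-dimensional representations. It thus agrees with $A_2$ away from 15AB, and the Wronskian gives
$\phi'_{\rm 3B}=\phi_{\rm 3B}$. By the second line, $A'_3$ consists of two $770$-dimensional representations.
It agrees with $A_3$ away from 23AB, and so $\phi'_{\rm 4C}=\phi_{\rm 4C}$. The third line now gives
$A'_4=A_4$. Comparing the multipliers of 3B and 4C, we also find $k\equiv1$ mod $12$.

\subsection{The remaining classes}

Put $u=2(w'(g)-w_g)$. By \eqref{dec} and what we have just shown,
\begin{equation}\label{diff}
f'_g-f_g=u\,\G-\beta\,(q^j-3q^{j+1})+O(q^5)\ .
\end{equation}
Here $\beta=0$, except possibly for 15AB, where $j=2$ and $\beta\in\{0,\pm i\sqrt{15}\}$, and for 23AB, where
$j=3$. We already know that $u=0$, unless $\ell_g=1$ and $N\in\{4,6,8,11,14,15,23\}$. In these cases
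\eqref{diff} must obey the following relations, which hold for every
$\sum a_nq^n\in M_2(\Gamma_0(N))$, as one checks on the bases of appendix~\ref{a:forms}:
\begin{equation}
\begin{array}{clc}
N&\text{vanishing combination}&\text{value on }\G\\ \hline
4,\,8&a_3-4a_1&-5\\
6&a_3+2a_2-5a_1-24a_0&2\\
11&a_2+2a_1-12a_0&17/2\\
14&a_4+a_3-3a_2-2a_1&-5\\
15&a_4-2a_2-a_1&-2\\
23&a_3+2a_2+a_1-12a_0&27/2\\
23&a_4+a_2+a_1-12a_0&29/2
\end{array}
\end{equation}
For $N\leq14$ this gives $u=0$ at once. For $N=15$ it gives $u=\beta$; as $u/2$ is an algebraic integer and
$i\sqrt{15}/2$ is not, both vanish. For $N=23$ we find $27u=2\beta$ and $29u=-6\beta$, so again $u=\beta=0$.

For every class we now have $w'(g)=w_g$, and $f'_g-f_g=O(q^5)$ is a form of weight two with multiplier
$\psi_g$. A non-zero form of this kind has $\iota(N)/6$ zeros, and this number is at most $4$ unless $N=21$.
For $N=21$ it is $\frac{16}3$. In that case $f_g$ has order $\frac83$ at the cusp $0$, so every form with the same
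multiplier vanishes there to order at least $\frac23$, and $5+\frac23>\frac{16}3$. Hence $f'_g=f_g$ for all
$g$, which proves theorem~\ref{thB}. \qed

\section{Conclusions}

Theorem~\ref{thA}, together with Gannon's theorem for the untwisted sector, shows that the massive parts
of the $\phi_{g,h}$ are the graded characters of a true module for the twisted Drinfeld double of $\M$.
Theorem~\ref{thB} shows that the twining genera from which this structure is built involve no choices.
Its proof uses positivity only at the first four massive levels, once the action on the first is
known to be non-trivial.
\smallskip

Several questions remain. We have not considered multiplier systems that do not come from a class in
$H^3(\M,U(1))$. The arguments of section~3 use little that is special to $\M$, and they may extend to the
other cases of \cite{CLW} if sufficiently many low levels are verified there. Finally, like \cite{Gannon},
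our proof establishes that the modules exist but does not construct them. Any construction
that satisfies the hypotheses of theorem~\ref{thB}, with a non-trivial action on the massive states, will
automatically reproduce the known twining genera.

\appendix
\section{Definitions}

We write $q=e^{2\pi i\tau}$, $\eta_d=\eta(d\tau)$ and $E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n$. The conventions
for $\eta$ and $\vartheta_1$ are those of \cite{GHV1}. For $d>1$ we define
\begin{equation}\label{Lambda}
\Lambda_d(\tau)=\frac{dE_2(d\tau)-E_2(\tau)}{d-1}\in M_2(\Gamma_0(d))\ ,\qquad\text{so that}\quad
(\Lambda_d|S)(\tau)=-\frac1d\,\Lambda_d\Bigl(\frac\tau d\Bigr)\ .
\end{equation}

\subsection{Modular forms of weight two}\label{a:forms}

The following data are taken from \cite[section 2]{Gannon}; $f_{\rm 1A}=0$. The other classes with $\ell_g=1$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lrcl}
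g&|C(g)|&w_g&f_g\\ \hline
{\rm 2A}&21504&8&\frac43\Lambda_2\\
{\rm 3A}&1080&6&\frac32\Lambda_3\\
{\rm 4B}&128&4&2\Lambda_4-\frac13\Lambda_2\\
{\rm 5A}&60&4&\frac53\Lambda_5\\
{\rm 6A}&24&2&\frac52\Lambda_6-\frac12\Lambda_3-\frac16\Lambda_2\\
{\rm 7AB}&42&3&\frac74\Lambda_7\\
{\rm 8A}&16&2&\frac73\Lambda_8-\frac12\Lambda_4\\
{\rm 11A}&11&2&\frac{11}6+22q^2+\cdots\\
{\rm 14AB}&14&1&\frac{91}{36}\Lambda_{14}-\frac7{12}\Lambda_7-\frac1{36}\Lambda_2-\frac{14}3\eta_1\eta_2\eta_7\eta_{14}\\
{\rm 15AB}&15&1&\frac{35}{16}\Lambda_{15}-\frac5{24}\Lambda_5-\frac1{16}\Lambda_3-\frac{15}4\eta_1\eta_3\eta_5\eta_{15}\\
{\rm 23AB}&23&1&\frac{23}{12}+23q^3+\cdots
\end{array}
\]
For 11A and 23AB the terms shown determine the form. The classes with $w_g=0$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lrclc}
g&|C(g)|&\ell_g&f_g&\text{leading exponent of }f_g|S\\ \hline
{\rm 2B}&7680&2&2\eta_1^8/\eta_2^4&1/4\\
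{\rm 3B}&504&3&2\eta_1^6/\eta_3^2&2/9\\
{\rm 4A}&384&2&2\eta_2^8/\eta_4^4&1/8\\
{\rm 4C}&96&4&2\eta_1^4\eta_2^2/\eta_4^2&3/16\\
{\rm 6B}&24&6&2\eta_1^2\eta_2^2\eta_3^2/\eta_6^2&5/36\\
{\rm 10A}&20&2&2\eta_1^3\eta_2\eta_5/\eta_{10}&3/20\\
{\rm 12A}&12&2&2\eta_1^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)&1/8\\
{\rm 12B}&12&12&2\eta_1^4\eta_4\eta_6/(\eta_2\eta_{12})&23/144\\
{\rm 21AB}&21&3&\frac73\eta_1^3\eta_7^3/(\eta_3\eta_{21})-\frac13\eta_1^6/\eta_3^2&8/63
\end{array}
\]
The last column follows because the $S$-transform of $\prod_d\eta_d^{k_d}$ has leading exponent
$\sum_dk_d/(24d)$.

For $N\in\{2,\ldots,8,11,14,15,23\}$, the space $M_2(\Gamma_0(N))$ is spanned by the $\Lambda_d$ with $d|N$,
together with the cusp forms
\begin{align*}
N=11:&\quad q-2q^2-q^3+2q^4+\cdots\ ,& N=14:&\quad q-q^2-2q^3+q^4+\cdots\ ,\\
N=15:&\quad q-q^2-q^3-q^4+\cdots\ ,& N=23:&\quad q-q^3-q^4+\cdots\ ,\quad q^2-2q^3-q^4+\cdots\ .
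\end{align*}

\subsection{Absence of polar terms in the twisted sectors}\label{a:polar}

By (IV) it suffices to prove \eqref{nopolar} for the dimensions $A_{g,r}(e)$. By \eqref{dec} this amounts to
\begin{equation}\label{fS}
f_g|S=-\frac{w_g}{12}+O(q^{1/8})\ .
\end{equation}
For $w_g=0$ this is the last column above. For the other classes, the constant term follows from
\eqref{Lambda}, which settles $N\leq8$. For $N=11,14,15,23$, every cusp form $F$ of weight two and level $N$
satisfies $F|S=-\frac1NF(\tau/N)$, just as $\Lambda_N$ does, because the Fricke quotient of $X_0(N)$ has genus zero.
The part of $f_g$ made up of $\Lambda_N$ and cusp forms has no $q$ term, and for $N=23$ no $q^2$ term either.
Its transform is therefore constant up to $O(q^{2/15})$ or $O(q^{3/23})$, respectively. The remaining terms
$\Lambda_d$ have $d\leq7$. Since $\frac2{15}$, $\frac3{23}$ and $\frac17$ all exceed $\frac18$, \eqref{fS} follows.

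\end{document}
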